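# Sharp metric criteria and an exact dimension formula for the ℓ^p-metrization of functors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Banakh, Brydun, Karchevska and Zarichnyi defined a distance $d^p$ on $FX$, for a finitely supported set functor $F$ and a metric space $X$, and gave four sufficient conditions for it to be a metric. We determine exactly the spaces $X$ for which it is a metric for every singleton-preserving $F$. We replace their two conditions on $F$ by one strictly weaker condition, and we find all possible sets of exponents $p$ for which a given $F$ always yields a metric. For functors of finite degree $n$, we remove the hypothesis that $F$ takes finite sets to finite sets from their theorems on maps, completeness and controlled dimension. We also improve their inequality $\dim F^pX\le n\dim X$ to the equality $\dim F^pX=\dim X^n$. This holds for the asymptotic, Assouad–Nagata and uniform dimensions.

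## 1. Introduction

### Setting

Throughout, $(X,d)$ is a nonempty metric space, $p\in[1,\infty]$, and $F:\mathbf{Set}\to\mathbf{Set}$ is a functor. We write $fa$ for $Ff(a)$.

A set $A\subseteq Z$ *carries* $a\in FZ$ if $a$ lies in the image of $FA\to FZ$. We assume that every element has a finite carrier. The *support* $\operatorname{supp}a$ is the intersection of all carriers of $a$, and
$$\deg F=\sup\{|\operatorname{supp}a|:a\in F\mathbb N\}.$$
(The degree in [1] also counts supports over a one-point set. This matters only for functors that are constant on nonempty sets.) The functor *preserves supports* if $\operatorname{supp}fa=f[\operatorname{supp}a]$ always holds. As in [1], it is *finitary* if it takes finite sets to finite sets.

For finite $Z$ and $f,g:Z\to X$, let $d_p(f,g)$ be the $\ell^p$-norm of $(d(fz,gz))_{z\in Z}$. A *chain* from $a$ to $b$ in $FX$ is a sequence $(c_i,f_i,g_i)_{i=1}^l$, with $Z_i$ finite, $c_i\in FZ_i$ and $f_i,g_i:Z_i\to X$, such that
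$$a=f_1c_1,\qquad g_ic_i=f_{i+1}c_{i+1},\qquad g_lc_l=b.$$
Its *cost* is $\sum_i d_p(f_i,g_i)$. The distance $d^p(a,b)=d^p_{FX}(a,b)\in[0,\infty]$ is the infimum of these costs, and $F^pX=(FX,d^p)$. If $F$ preserves singletons, then $d^p$ is finite, so it is a metric exactly when it separates points.

A *scale* $\mathcal D$ is a family of nondecreasing functions $(0,\infty)\to(0,\infty]$ that contains the identity and is closed under sums, compositions, and passing to smaller nondecreasing functions. We put $D(\infty)=\infty$. An *$r$-path* is a finite sequence with consecutive distances $<r$; these paths define *$r$-components*. For a cardinal $m$, write $\dim_{\mathcal D}X\le m$ if there is $D\in\mathcal D$ such that, for every $r>0$, the space is a union of $m+1$ sets whose $r$-components have diameter at most $D(r)$. Suitable scales give the asymptotic, Assouad–Nagata and uniform dimensions [1, §24].

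### Previous results

The strongest general results I know are the main theorems of [1] (Theorems 25.1 and 25.2 of the arXiv version). They include the following.

- **Metric criteria.** The distance $d^p$ separates points if $X$ is Lipschitz disconnected (Lipschitz maps $X\to\{0,1\}$ separate points), or $p=1$, or $\deg F<\infty$, or $F$ preserves supports. The last case builds on work of Shukel.
- **Finitary functors of finite degree $n$.** For these, $F^p$ preserves completeness, uniformly continuous maps, coarse maps and quasi-isometries. It preserves continuous maps if $F$ also preserves supports. The constants depend on $|Fn|$.
- **Dimension.** For the same functors, $\dim_{\mathcal D}F^pX\le n\dim_{\mathcal D}X$. This extends results of Basmanov and of Radul, Shukel and Zarichnyi; see [1].

Exact dimension formulas were known for particular functors. Kasprowski [2] proved that the quotient of a proper metric space by a finite isometry group has the same asymptotic dimension. This covers $FX=X^n/G$ for proper $X$. For the covering dimension of finite subset spaces, see Ganea [3].

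### New results

Define a pseudometric on $X$ by
$$\rho_p(x,y)=\inf\big\{\|(d(x_{i-1},x_i))_{i=1}^N\|_p:\ x_0,\dots,x_N\in X,\ x_0=x,\ x_N=y\big\}.$$

The next notion is borrowed from the certificate complexity of Boolean functions. For $c\in FZ$ and $f:Z\to Y$, a set $K\subseteq Y$ is a *certificate* for $(c,f)$ if $f'c=fc$ for every $f':Z\to Y$ that agrees with $f$ on $f^{-1}[K]$.

For $a\in FX$, let $\kappa(a)$ be the least positive integer $k$ with this property: whenever $fc=ga$ for some $g:X\to Y$, the pair $(c,f)$ has a certificate of size at most $k$. Put $\kappa(a)=\infty$ if there is no such $k$. Call $F$ *cancellation-free* if $\operatorname{supp}fc$ is always a certificate for $(c,f)$. In both definitions it suffices to consider finite $Z$, by restricting to a finite carrier of $c$.

**Theorem A (metric criteria).**

1. Let $a\ne b$ in $FX$ and $S=\operatorname{supp}a\cup\operatorname{supp}b$. With minima over distinct $x,y\in S$, and $\min\emptyset=\infty$,
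$$d^p(a,b)\ge\min\rho_p(x,y),\qquad\text{and}\qquad d^p(a,b)\ge\frac{\min d(x,y)}{2\kappa(a)^{1-1/p}}\ \text{ if }\kappa(a)<\infty.$$
2. For given $X$ and $p$, the distance $d^p_{FX}$ is a metric for every singleton-preserving $F$ if and only if $\rho_p$ is a metric.
3. If $\kappa$ is everywhere finite, then $d^p_{FX}$ separates points for all $X$ and $p$. This covers functors of finite degree and cancellation-free functors. The latter include all support-preserving functors, and also the free-algebra functor of every nontrivial variety of lattices.
4. Let $P(F)$ be the set of $p$ such that $d^p_{FX}$ separates points for all $X$. Membership in $P(F)$ can be tested on $X=[0,1]$ alone. As $F$ ranges over singleton-preserving functors, the sets $P(F)$ are exactly the intervals $[1,p_0]$ with $1\le p_0\le\infty$ and $[1,p_0)$ with $1<p_0\le\infty$.

The first two criteria of [1] are the endpoints of part 2: $\rho_1=d$, and $\rho_\infty$ is a metric exactly when $X$ is Lipschitz disconnected. For example, if $X=([0,1],|x-y|^\theta)$ with $0<\theta<1$, the exact range is $p\le1/\theta$, while [1] gives only $p=1$.

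Part 3 strictly contains the other two criteria, since free-lattice functors have infinite degree and do not preserve supports. We do not claim that its hypothesis is necessary. Part 4 shows that any necessary and sufficient condition on $F$ must depend on $p$.

For free algebras there is an exact dichotomy.

**Theorem B.** Let $T$ be the free-algebra functor of a nontrivial variety $\mathcal V$, and let $\eta:X\to TX$ be the inclusion of the generators.

1. If $\mathcal V$ is congruence $k$-permutable, then
$$\rho_p(x,y)\le d^p(\eta x,\eta y)\le(k-1)\rho_p(x,y),$$
and $d^p_{TX}$ separates points if and only if $\rho_p$ is a metric. This applies, with $k=2$, to groups, rings, modules and Boolean algebras.
2. If $\mathcal V$ is not congruence $k$-permutable for any $k$, then $\eta$ is an isometric embedding for all $X$ and $p$.

The next two theorems do not assume that $F$ is finitary. For $0<r<\infty$, put $\omega_\varphi(r)=\sup\{d(\varphi x,\varphi y):d(x,y)<r\}$.

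**Theorem C.** Suppose $\deg F\le n$, where $1\le n<\infty$.

1. Every map $\varphi$ of metric spaces satisfies $\omega_{F^p\varphi}\le6n\,\omega_\varphi$. The functor $F^p$ preserves uniformly continuous, coarse and asymptotically Lipschitz maps, coarse equivalences, and quasi-isometries.
2. If $X\subseteq Y$, then $d^p_{FY}\le d^p_{FX}\le4n^{1-1/p}d^p_{FY}$ on $FX$. The order $n^{1-1/p}$ is optimal.
3. If $X$ is complete, so is $F^pX$.
4. $F^p$ preserves continuous maps if and only if $F$ is cancellation-free.

Conversely, if $p<\infty$ and $\deg F=\infty$, there is a uniformly continuous quasi-isometry $\varphi$ such that $F^p\varphi$ is neither uniformly continuous nor coarse.

**Theorem D (exact dimension formula).** If $\deg F=n<\infty$, then for all $X$, $p$ and $\mathcal D$,
$$\dim_{\mathcal D}F^pX=\dim_{\mathcal D}X^n.$$

This implies the bound of [1], and it can be smaller by a factor approaching two. Boltyanskii's two-dimensional compactum satisfies $\dim X^n=n+1$ (see [4]). For this space, $F^pX$ has uniform dimension exactly $n+1$, whereas [1] gives the bound $2n$.

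**Remark.** Our proofs do not depend on the results of [1]. In particular, we avoid the reduction in [1, §9] to chains with pairwise distinct $c_i\in Fn$, which fails as stated in the arXiv version. Let $FX$ consist of the subsets of size $0$ or $2$, pushed forward modulo $2$. The elements $\{0,\varepsilon\}$ and $\{1,1+\varepsilon\}$ of $F\mathbb R$ are within distance $2\varepsilon$, by passing through $\emptyset$. But a chain between them with distinct $c_i\in F2$ has only one step and costs at least $1$.

## 2. Supports and chains

The first lemma is standard; compare [1, §6].

**Lemma 1.** Let $Z\neq\emptyset$, $a,b\in FZ$ and $f,g:Z\to Y$.

1. If $f=g$ on $\operatorname{supp}a$, then $fa=ga$.
2. If $|Y|\ge2$, then $\operatorname{supp}fa\subseteq f[\operatorname{supp}a]$. Equality holds if also $|Z|\ge2$ and $f$ is injective on $\operatorname{supp}a$.
3. If $a\ne b$ and $f$ is injective on $\operatorname{supp}a\cup\operatorname{supp}b$, then $fa\ne fb$.

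*Proof.* (1) Maps that agree on a carrier of $a$ give the same value. Each point outside $\operatorname{supp}a$ is omitted by some carrier, so changing $f$ at that point does not change $fa$. Finitely many such changes make $f$ agree with $g$ on a finite carrier.

(2) If $y\notin f[\operatorname{supp}a]$, change $f$ outside $\operatorname{supp}a$ so that it omits $y$. By (1), $Y\setminus\{y\}$ carries $fa$. For equality, choose $w:Y\to Z$ with $wf=\mathrm{id}$ on $\operatorname{supp}a$. Then $wfa=a$, so $|\operatorname{supp}a|\le|\operatorname{supp}fa|$.

(3) Choose $w$ with $wf=\mathrm{id}$ on both supports. Then $wfa=a\ne b=wfb$. ∎

Applying (1) to a retraction shows that every nonempty set containing $\operatorname{supp}a$ carries $a$.

Write $[k]=\{1,\dots,k\}$. Suppose $a\in F\mathbb N$ has support of size $k\ge1$. Then $a=ec$, where $e:[k]\to\mathbb N$ enumerates the support and $c\in F[k]$. By (2), $\operatorname{supp}fc$ is the image of $f$ for every injection $f:[k]\to Y$ with $|Y|\ge2$. Call such a $c$ *full*. Also by (2), if $\deg F\le n$ and $n\ge1$, then all supports over all sets have size at most $n$.

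By (1), we may replace $g_i$ by $f_i$ outside $\operatorname{supp}c_i$ in any chain without increasing the cost. We always do so. Likewise, for any set $Z$, any $a\in FZ$ and any $f,g:Z\to X$,
$$d^p(fa,ga)\le\big\|(d(fz,gz))_{z\in\operatorname{supp}a}\big\|_p.\tag{2.1}$$
The distance $d^p$ is nonincreasing in $p$. If $\deg F\le n$ and $n\ge 1$, then
$$d^\infty\le d^p\le n^{1/p}d^\infty.\tag{2.2}$$
Pushing chains forward shows that $F^p$ does not increase Lipschitz constants.

The *graph* of a chain is the multigraph on $X$ with one edge joining $f_iz$ to $g_iz$, of length $d(f_iz,g_iz)$, for each $i$ and each $z\in Z_i$. This graph is used for $p=1$ in [1].

**Lemma 2.** Consider a chain from $a$ to $b$ of cost $\ell$.

1. If a map $q$ on $X$ is constant on each component of its graph, then $qa=qb$.
2. The vector of edge lengths has $\ell^p$-norm at most $\ell$.
3. If $\deg F\le n$ and $n\ge1$, the total edge length is at most $n^{1-1/p}\ell$. This also bounds the diameter of each component.

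*Proof.* For (1), note that $qf_i=qg_i$ for all $i$. Part (2) is the triangle inequality in $\ell^p$. Part (3) is Hölder's inequality, since each step moves at most $n$ coordinates. ∎

## 3. Proof of Theorem A(1) and A(3)

Fix a chain from $a$ to $b\ne a$, of cost $\ell$. By Lemmas 2(1) and 1(3), some component of its graph contains distinct points $x,y\in S$. A simple path between them gives $\rho_p(x,y)\le\ell$ by Lemma 2(2). This proves the first inequality.

For the second, let $k=\kappa(a)$, $a_0=a$ and $a_i=g_ic_i$. We construct partitions $\mathcal P_i$ of $X$ into finite blocks, all but finitely many of them singletons. Their quotient maps $q_i:X\to\mathcal P_i$ will satisfy
$$q_ia_i=q_ia,\qquad \sum_{C\in\mathcal P_i}\operatorname{diam}C\le2k^{1-1/p}\sum_{j\le i}d_p(f_j,g_j).\tag{3.1}$$

Let $\mathcal P_0$ consist of singletons. Given $\mathcal P_{i-1}$, we have $q_{i-1}f_ic_i=q_{i-1}a$. So $(c_i,q_{i-1}f_i)$ has a certificate $K\subseteq\mathcal P_{i-1}$ with $|K|\le k$. For $C\in K$, put
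$$C^+=C\cup g_i[f_i^{-1}[C]],\qquad r_C=\max\big(\{0\}\cup\{d(f_iz,g_iz):f_iz\in C\}\big).$$
Then $\operatorname{diam}C^+\le\operatorname{diam}C+2r_C$. The sets $f_i^{-1}[C]$ are disjoint, so Hölder's inequality gives
$$\sum_{C\in K}r_C\le k^{1-1/p}d_p(f_i,g_i).$$

Put $C^+=C$ for the other blocks, and obtain $\mathcal P_i$ by merging overlapping sets $C^+$. Merging two intersecting sets does not increase the sum of their diameters. Hence the inequality in (3.1) holds.

Let $f'$ equal $f_i$ on $f_i^{-1}[\bigcup K]$ and $g_i$ elsewhere. The certificate property gives $q_{i-1}f'c_i=q_{i-1}a$. By construction, $q_if'=q_ig_i$, and $q_i$ factors through $q_{i-1}$. Therefore $q_ia_i=q_if'c_i=q_ia$, which completes the induction.

Now $q_la=q_lb$. By Lemma 1(3), some block of $\mathcal P_l$ contains distinct $x,y\in S$. Then (3.1) gives $d(x,y)\le2k^{1-1/p}\ell$. This proves A(1), and with it the first sentence of A(3).

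By Lemma 1(1), $f[\operatorname{supp}c]$ is always a certificate for $(c,f)$. Thus $\kappa\le\max(1,\deg F)$, and support-preserving functors are cancellation-free. If $F$ is cancellation-free, Lemma 1(2) gives $\kappa(a)\le\max(1,|\operatorname{supp}a|)$.

Finally, let $T$ be the free-algebra functor of a nontrivial variety of lattices. Take $Z$ finite, $c\in TZ$, $f:Z\to Y$ and $K=\operatorname{supp}fc$. We may assume $|Y|\ge2$. Then $K\ne\emptyset$, since otherwise $fc$ would be carried by every singleton and so would equal every generator.

Let $f'$ agree with $f$ on $f^{-1}[K]$. Let $\sigma_-$ and $\sigma_+$ be the endomorphisms of $TY$ that fix the generators in $K$ and send all other generators to $\bigwedge f'[Z]$ and $\bigvee f'[Z]$, respectively. Both fix $fc$, because $K$ carries it. Lattice terms are monotone, so
$$fc=\sigma_-(fc)\le f'c\le\sigma_+(fc)=fc.$$
Thus $T$ is cancellation-free. ∎

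The joins $x_1\vee\dots\vee x_N$ show that this $T$ has infinite degree. Identifying $x'$ with $x$ in $x\vee(x'\wedge y)$ shows that it does not preserve supports.

## 4. Proof of Theorems B and A(2)

We use the following notation here and in §§5–6:
$$V=\{0,\dots,N\},\qquad E=\{(i,j)\in V^2:j-i\in\{0,1\}\},\qquad \alpha(i,j)=i,\quad\beta(i,j)=j.$$
Thus $|E|=2N+1$. All fibres of $\alpha$ and $\beta$ have two points, except for the singletons $\alpha^{-1}(N)$ and $\beta^{-1}(0)$. For $e:V\to X$,
$$d_p(e\alpha,e\beta)=\big\|(d(e(i-1),e(i)))_{i=1}^N\big\|_p.\tag{4.1}$$

By the theorem of Hagemann and Mitschke [5], a variety is congruence $(l+1)$-permutable if and only if it has ternary terms $h_1,\dots,h_l$ satisfying
$$h_1(x,y,y)=x,\qquad h_i(x,x,y)=h_{i+1}(x,y,y)\ \ (i<l),\qquad h_l(x,x,y)=y.\tag{4.2}$$
The same condition governs separation axioms in topological algebras, by work of Gumm and Coleman; see [6].

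*Proof of B(1).* Put $l=k-1$. The relation
$$R=\{(\alpha c,\beta c):c\in TE\}$$
is a subalgebra of $TV\times TV$. It contains the pairs $(\eta i,\eta i)$, so it is reflexive. It also contains each $(\eta i,\eta(i+1))$.

We recall Hagemann's observation that $R^{l+1}\subseteq R^l$. Suppose $z_0Rz_1R\cdots Rz_{l+1}$. Then
$$h_i(z_{i-1},z_i,z_i)\ R\ h_i(z_i,z_i,z_{i+1})\qquad(1\le i\le l).$$
By (4.2), these $l$ pairs join $z_0$ to $z_{l+1}$.

It follows that $(\eta0,\eta N)\in R^l$ for every $N$. Push these $l$ steps forward along any $e:V\to X$ with $e(0)=x$ and $e(N)=y$. By (4.1), taking the infimum gives $d^p(\eta x,\eta y)\le l\rho_p(x,y)$. The remaining assertions follow from A(1). ∎

*Proof of B(2).* By (2.1), $d^p(\eta x,\eta y)\le d(x,y)$. Suppose the inequality is strict. Then there is a chain from $a_0=\eta x$ to $a_l=\eta y$, with $a_i=g_ic_i$, such that the numbers $t_i=\sum_{j\le i}d_\infty(f_j,g_j)$ satisfy $t_l<d(x,y)$.

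Define $\chi_i:X\to\{0,1\}$ by $\chi_i(z)=0$ if and only if $d(x,z)\le t_i$. By the triangle inequality, $\chi_{i-1}f_i(z)=0$ implies $\chi_ig_i(z)=0$. So $\pi_i=(\chi_{i-1}f_i,\chi_ig_i)$ takes values in $\{(0,0),(1,0),(1,1)\}$.

Regard $h_i=\pi_ic_i$ as a ternary term in these three generators, in this order. Applying the two projections gives, in the free algebra on $\{0,1\}$,
$$h_i(\eta0,\eta1,\eta1)=\chi_{i-1}a_{i-1},\qquad h_i(\eta0,\eta0,\eta1)=\chi_ia_i.$$
Since $\chi_0a_0=\eta0$ and $\chi_la_l=\eta1$, the identities (4.2) hold. This is a contradiction. ∎

*Proof of A(2).* Sufficiency follows from A(1). For necessity, apply B(1) to the variety generated by $(\mathbb Z/2,\ x+y+z)$. It satisfies (4.2) with $l=1$. Its free-algebra functor sends a set to its finite subsets of odd size, pushed forward modulo $2$, and so it preserves singletons. ∎

## 5. Proof of Theorem A(4)

Given $a\ne b$ in $FX$, choose a Lipschitz map $u:X\to[0,1]$ that is injective on the union of their supports. Then $ua\ne ub$ by Lemma 1(3), and $d^p(ua,ub)\le\operatorname{Lip}(u)\,d^p(a,b)$. So it suffices to test $[0,1]$.

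By A(1) and monotonicity in $p$, the set $P(F)$ is an initial interval containing $1$. It remains to realize each such interval.

**The functor.** Let $\lambda:\mathbb N\to[1,\infty)$ be nondecreasing, with $\lambda(1)=1$. For $u,v\in\mathbb R^Z$, put
$$\delta(u,v)=\sup_A\frac1{\lambda(|A|)}\sum_{(s,t)\in A}|s-t|.$$
Here $A$ ranges over the nonempty finite subsets of the set $\{(u(z),v(z)):z\in Z\}$, so repeated pairs count only once. We have $\delta(u,v)\ge\|u-v\|_\infty$, and $\delta(uf,vf)\le\delta(u,v)$ for every map $f$ into $Z$.

Let $G\emptyset=\emptyset$. For $Z\ne\emptyset$, let $GZ$ be the set of functions $c:\mathbb R^Z\to\mathbb R$ that

- depend on finitely many coordinates,
- send each constant function $t$ to $t$, and
- satisfy $|c(u)-c(v)|\le2\delta(u,v)$.

With $(fc)(u)=c(uf)$, this is a singleton-preserving functor with finite supports.

**Claim 1.** If $\lambda(N)\ge\varepsilon N^{1-1/p}$ for some $\varepsilon>0$ and all $N$, then $p\in P(G)$.

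Let $u:X\to\mathbb R$ be Lipschitz. For each step $(c,f,g)$ of a chain, Hölder's inequality gives
$$|c(uf)-c(ug)|\le2\varepsilon^{-1}\operatorname{Lip}(u)\,d_p(f,g).$$
So $d^p(a,b)=0$ implies $a(u)=b(u)$ for all Lipschitz $u$. Every function on a finite subset of $X$ has a Lipschitz extension, and $a,b$ depend on finitely many coordinates. Hence $a=b$.

**Claim 2.** If $\lambda(N)=o(N^{1-1/p})$, then $p\notin P(G)$.

For $u\in\mathbb R^E$, list the coordinates as $u_{(1)}\ge\dots\ge u_{(2N+1)}$ and put
$$\operatorname{alt}(u)=u_{(1)}-u_{(2)}+\dots+u_{(2N+1)}.$$
For $\theta_0\le\min u$, the number $\operatorname{alt}(u)-\theta_0$ is the measure of the set of $\theta>\theta_0$ for which $|\{z:u(z)>\theta\}|$ is odd. The parities for $u$ and $v$ can differ only when $\theta$ lies between $u(z)$ and $v(z)$ for some $z$. Therefore
$$|\operatorname{alt}(u)-\operatorname{alt}(v)|\le\lambda(2N+1)\,\delta(u,v).$$
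The fibre sizes of $\alpha$ and $\beta$ give $\operatorname{alt}(x\alpha)=x(N)$ and $\operatorname{alt}(x\beta)=x(0)$ for $x\in\mathbb R^V$.

Put $L=\lceil\lambda(2N+1)\rceil$ and
$$c_j(u)=\frac{(j-1)\,u(0,0)+(L-j)\,u(N,N)+\operatorname{alt}(u)}{L}\qquad(1\le j\le L).$$
Then $c_j\in GE$ and $\beta c_j=\alpha c_{j+1}$. Moreover, $\alpha c_1$ is evaluation at $N$, and $\beta c_L$ is evaluation at $0$.

Let $e(i)=i/N$. The chain $(c_j,e\alpha,e\beta)_{j=1}^L$ joins the evaluations at $1$ and $0$ in $G[0,1]$. Its cost is $LN^{1/p-1}$, which tends to $0$. This proves Claim 2.

By the two claims, $\lambda(N)=N^{1-1/p_0}$ gives $P(G)=[1,p_0]$. For $p_0>1$, the choice
$$\lambda(N)=\max_{k\le N}\frac{k^{1-1/p_0}}{1+\log k}$$
gives $P(G)=[1,p_0)$, since the maximum is attained at $k=N$ for large $N$. ∎

## 6. Proof of Theorem C

### Part 1: moduli of continuity

Put $\nu=n^{1-1/p}$. Take a chain from $a$ to $b$ of cost $<r$. Let $q:X\to X$ send each point to a chosen representative of its component in the graph. Then $qa=qb$.

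By Lemma 2, each $x$ is joined to $qx$ by an $r$-path of total length $<\nu r$. Choose such a path with the least number $j$ of steps. Any two consecutive steps have total length at least $r$, since otherwise they could be replaced by one. So $\lfloor j/2\rfloor<\nu$, and $j\le3\nu$. Hence $d(\varphi x,\varphi qx)\le3\nu\,\omega_\varphi(r)$. By (2.1),
$$d^p(\varphi a,\varphi b)\le d^p(\varphi a,\varphi qa)+d^p(\varphi qb,\varphi b)\le2n^{1/p}\cdot3\nu\,\omega_\varphi(r)=6n\,\omega_\varphi(r).$$

This handles uniformly continuous, coarse and asymptotically Lipschitz maps. By (2.1), maps at bounded distance induce maps at bounded distance. The assertions on coarse equivalences and quasi-isometries follow.

### Part 2: subspaces

The first inequality is clear. For the second we use the classical tree-doubling argument. Take a chain in $FY$ between $a,b\in FX$, and let $\Lambda$ be the total length of its graph.

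For each nontrivial component $C$ meeting $X$, walk around a spanning tree and list $C\cap X$ as $x_0,\dots,x_j$ in order of first visit. Then $\sum_i d(x_{i-1},x_i)$ is at most twice the length of the tree. Apply successively the maps
$$x_j\mapsto x_{j-1},\quad\dots,\quad x_1\mapsto x_0,$$
each of which fixes all other points of $X$. Do this for all such components, and call the composite $q:X\to X$.

Applying (2.1) at each stage gives $d^p_{FX}(a,qa)\le2\Lambda$, and likewise for $b$. The map $q$ extends to a map $Y\to X$ that is constant on components, so $qa=qb$. Thus $d^p_{FX}(a,b)\le4\Lambda$, and Lemma 2(3) gives the bound.

For optimality, let $n=2N+1$ and let $F$ be the functor of odd subsets of size at most $n$. Take $X=\{0,1\}\subset Y=[0,1]$. By A(1), $d^p_{FX}(\{0\},\{1\})\ge1$. The single step $(E,e\alpha,e\beta)$, with $E\in FE$ and $e(i)=i/N$, gives $d^p_{FY}(\{0\},\{1\})\le N^{1/p-1}$.

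### Part 3: completeness

By (2.2), we may take $p=\infty$ here, in part 4, and in §7. If $|X|=1$, distinct points of $FX$ are at infinite distance by A(1). So assume $|X|\ge2$, and write
$$M=F^\infty X,\qquad M_k=\{a\in M:|\operatorname{supp}a|\le k\}.$$
A set is *$s$-separated* if its distinct points are at distance at least $s$.

**Lemma 3.**

1. Distinct points of $M_0$ are at infinite distance.
2. If $k\ge1$, $a\in M_k$ and $d^\infty(a,M_{k-1})\ge s>0$, then $\operatorname{supp}a$ is an $s$-separated set of exactly $k$ points.
3. Suppose $d^\infty(a,b)<r$ and each of the two supports is $nr$-separated. Then there is $h:X\to X$ with $ha=b$ that moves every point by less than $nr$ and maps $\operatorname{supp}a$ bijectively onto $\operatorname{supp}b$.

*Proof.* Part (1) follows from A(1). For (2), if two support points were at distance $<s$, sending one to the other would move $a$ into $M_{k-1}$ at cost $<s$.

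For (3), take a chain of cost $<r$. The components of its graph have diameter $<nr$, so each contains at most one point of each support. Choose representatives of the components that include all of $\operatorname{supp}b$. Let $h$ send each point to its representative. Then $ha=hb=b$. Since $h$ is injective on $\operatorname{supp}a$, Lemma 1(2) finishes the proof. ∎

We show by induction on $k$ that every Cauchy sequence $(a_i)_{i\ge0}$ in $M_k$ converges in $M$. It suffices to find a convergent subsequence. For $k=0$ the sequence is eventually constant.

If $\liminf d^\infty(a_i,M_{k-1})=0$, a subsequence is asymptotic to a Cauchy sequence in $M_{k-1}$, and the induction hypothesis applies. Otherwise, pass to a subsequence such that, for some finite $s>0$,
$$d^\infty(a_i,M_{k-1})\ge s,\qquad d^\infty(a_i,a_{i+1})<2^{-i}s/n.$$
Lemma 3 gives maps $h_i$ with $h_ia_i=a_{i+1}$ that move points by less than $2^{-i}s$. Since $X$ is complete, the composites $h_{i-1}\cdots h_0$ converge uniformly to a map $h$. By (2.1), $a_i\to ha_0$.

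### Part 4: continuous maps

Suppose $F$ is cancellation-free. Fix a continuous map $\varphi$ on $X$ and an element $a\in FX$. Take $r$ so small that $\operatorname{supp}a$ is $nr$-separated.

If $d^\infty(a,b)<r$, take a chain of cost $<r$ and choose representatives of its components that include $\operatorname{supp}a$. This gives $q:X\to X$ that moves points by less than $nr$ and satisfies $qb=qa=a$. Let $q'$ equal $q$ on $q^{-1}[\operatorname{supp}a]$ and the identity elsewhere. Since $\operatorname{supp}a$ is a certificate for $(b,q)$, we have $q'b=a$. By (2.1),
$$d^\infty(\varphi a,\varphi b)\le\sup\{d(\varphi x,\varphi y):x\in\operatorname{supp}a,\ d(x,y)<nr\},$$
where the empty supremum is $0$. The right side tends to $0$ with $r$, so $F^\infty\varphi$ is continuous at $a$.

Conversely, suppose $F$ is not cancellation-free. Then there are a finite $Z$, an element $c\in FZ$ and maps $f,f':Z\to Y$ with $fc\ne f'c$ that agree on $Z_0=f^{-1}[K]$, where $K=\operatorname{supp}fc$. Write $Z\setminus Z_0=\{z_1,\dots,z_N\}$.

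For $t\ge1$, let $u_t:Y\to\mathbb R$ be a fixed injection into the negative integers on $K$, and the constant $t$ elsewhere. By Lemma 1(1), $a=u_tfc$ does not depend on $t$. Define $v_t=u_tf$ on $Z_0$ and $v_t(z_j)=t+j/t$. By (2.1), $v_tc\to a$ as $t\to\infty$.

Let $\varphi(x)=x^3$. The points $\varphi u_t(y)$ for $y\in K$, together with the points $\varphi v_t(z_j)$, are distinct and form a $1$-separated set. This set contains the supports of $\varphi a$ and $\varphi v_tc$. Choose $w:\mathbb R\to Y$ with $w\varphi u_t=\mathrm{id}$ on $K$ and $w\varphi v_t(z_j)=f'(z_j)$. Then
$$w\varphi a=fc\ne f'c=w\varphi v_tc.$$
So $\varphi a\ne\varphi v_tc$, and A(1) gives $d^\infty(\varphi a,\varphi v_tc)\ge1/(2n)$ for all $t$. Thus $F^\infty\varphi$ is discontinuous.

### Necessity of finite degree

Let $p<\infty$ and $\deg F=\infty$. Let $\varphi$ be the increasing bijection
$$\bigcup_{j\ge1}\{4^j,\ 4^j+2^{-j}\}\ \longrightarrow\ \bigcup_{j\ge1}\{4^j,\ 4^j+j^{-1/(2p)}\}.$$
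It is uniformly continuous and moves points by at most $1$, so it is also a quasi-isometry.

For arbitrarily large $k$ there is a full $c\in F[k]$. Put $f(i)=4^{k+i}$ and $g(i)=4^{k+i}+2^{-k-i}$. Then $d^p(fc,gc)\le2^{-k}$.

Consider a chain from $\varphi fc$ to $\varphi gc$ of cost $<4^k$, and let $q$ be the quotient map onto the components of its graph. No edge leaves any pair $\{\varphi f(i),\varphi g(i)\}$, because such an edge would have length at least $4^k$. So $q\varphi f$ and $q\varphi g$ are injective. Since $c$ is full and $q\varphi fc=q\varphi gc$, their images coincide. Each of the $k$ pairs must therefore be an edge. By Lemma 2(2), the cost is at least
$$\Big(\sum_{j=k+1}^{2k}j^{-1/2}\Big)^{1/p}\ge(k/2)^{1/(2p)}.$$
Hence $d^p(\varphi fc,\varphi gc)\to\infty$ while $d^p(fc,gc)\to0$. This completes the proof of Theorem C. ∎

## 7. Proof of Theorem D

If $n=0$ or $|X|=1$, both dimensions are $0$ by A(1). Assume otherwise. Dimensions are bi-Lipschitz invariant, so we may use $M=F^\infty X$ and the maximum metric on powers of $X$.

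Fix a cardinal $m$ and a set $I$ of $m+1$ colours. Call a set *$(r,R)$-colourable* if it can be coloured by $I$ so that the endpoints of every monochromatic $r$-path are at distance at most $R$. This is automatic for $R=\infty$. Call an index set *small* if it is finite, or if $m$ is infinite and its cardinality is at most $m$. We write $\dim$ for $\dim_{\mathcal D}$.

### Two covering lemmas

The first lemma is a quantitative form of the usual union theorem; see [7, 8].

**Lemma 4.**

1. If $A$ is $(r,R)$-colourable and $B$ is $(R+2r,R')$-colourable, then $A\cup B$ is $(r,R'+2R+2r)$-colourable.
2. For $D\in\mathcal D$ and a small set $\Gamma$, there is $D^*\in\mathcal D$ with the following property for each $r$. If each $A_\gamma$, $\gamma\in\Gamma$, is $(t,D(t))$-colourable for all $0<t\le D^*(r)$, then $\bigcup_\gamma A_\gamma$ is $(r,D^*(r))$-colourable. In particular, a finite union of sets of dimension at most $m$ has dimension at most $m$.
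3. Let $B\subseteq A$ with $\dim B\le m$, and let $s,R\in\mathcal D$. Suppose that $\{a\in A:d(a,B)\ge s(r)\}$ is $(r,R(r))$-colourable whenever $s(r)$ and $R(r)$ are finite. Then $\dim A\le m$.

*Proof.* (1) Use the colouring of $B$ on $B$ and that of $A$ on $A\setminus B$. A monochromatic $r$-path that avoids $B$ has endpoints within $R$. In any other monochromatic $r$-path, successive visits to $B$ are at distance $<R+2r$. So the first and last visits are within $R'$ of each other. They are within $R+r$ of the respective endpoints.

(2) If $m$ is infinite, use disjoint sets of colours for the different $A_\gamma$, and take $D^*=D+\mathrm{id}$. If $\Gamma$ is finite, put
$$D_1(r)=D(r)+r,\qquad D_{j+1}(r)=D(D_j(r)+2r)+2D_j(r)+2r.$$
Repeated use of (1) shows that $D^*=D_{|\Gamma|}$ works.

(3) Let $D$ witness $\dim B\le m$, and write $s=s(r)$, $R=R(r)$. Give each point at distance $<s$ from $B$ the colour of a point of $B$ at distance $<s$ from it. This shows that the set of such points is $(t,D(t+2s)+2s)$-colourable for every $t$. By (1), $A$ is $(r,\ D(R+2r+2s)+2s+2R+2r)$-colourable. As a function of $r$, this bound belongs to $\mathcal D$. It is infinite whenever $s$ or $R$ is. ∎

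The second lemma is a version of the Kolmogorov–Ostrand trick; compare [7, 8].

**Lemma 5.** If $\dim X\le m$, there are a small set $\Gamma$ and $H\in\mathcal D$ with the following property. For each $\varepsilon>0$ there are sets $Y_\gamma\subseteq X$, $\gamma\in\Gamma$, whose $\varepsilon$-components have diameter at most $H(\varepsilon)$, such that every set of at most $n$ points lies in some $Y_\gamma$.

*Proof.* Put $L=n^2+1$, and let $D$ witness $\dim X\le m$. Let $X_i$, $i\in I$, be the colour classes of a $\big((2L+1)\varepsilon,\ D((2L+1)\varepsilon)\big)$-colouring. Let $\Gamma$ consist of the pairs $(J,t)$ with $J\subseteq I$, $1\le|J|\le n$ and $t\in[L]$. This set is small. Define
$$Y_{J,t}=\Big\{x\in\bigcup_{i\in J}X_i:\ d(x,X_i)\notin[t\varepsilon,(t+1)\varepsilon)\text{ for all }i\in J\Big\}.$$
Given at most $n$ points, let $J$ be their set of colours. At most $n^2$ values of $t$ are excluded, so some $Y_{J,t}$ contains them all.

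Let $x_0,\dots,x_l$ be an $\varepsilon$-path in $Y_{J,t}$, with $x_0\in X_i$ and $i\in J$. If $d(x_j,X_i)<t\varepsilon$, then $d(x_{j+1},X_i)<(t+1)\varepsilon$, and hence $d(x_{j+1},X_i)<t\varepsilon$. So each $x_j$ is at distance $<L\varepsilon$ from some $x_j'\in X_i$. The points $x_j'$ form a monochromatic $(2L+1)\varepsilon$-path. Thus $H(\varepsilon)=D((2L+1)\varepsilon)+2L\varepsilon$ works. ∎

### The inequality $\dim M\le\dim X^n$

Let $D$ witness $\dim X^n\le m$. It also works for each $X^k$ with $1\le k\le n$, because $X^k$ embeds isometrically in $X^n$. Take $\Gamma$ and $H$ from Lemma 5. Apply Lemma 4(2) to $\Gamma$ and the function $t\mapsto D(nt)$ to obtain $D^*$.

As in [1], we stratify by support size and prove $\dim M_k\le m$ by induction. The case $k=0$ follows from Lemma 3(1). For $k\ge1$ and $r>0$, put
$$\varepsilon=nD^*(r),\qquad s=H(\varepsilon)+\varepsilon,\qquad W=\{a\in M_k:d^\infty(a,M_{k-1})\ge s\}.$$
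By Lemma 4(3), it suffices to show that $W$ is $(r,D^*(r))$-colourable when $s<\infty$.

Take the sets $Y_\gamma$ for this $\varepsilon$. The sets $W_\gamma=\{a\in W:\operatorname{supp}a\subseteq Y_\gamma\}$ cover $W$. Fix $\gamma$, and linearly order the $\varepsilon$-components of $Y_\gamma$.

For $a\in W_\gamma$, the support consists of $k$ points and is $s$-separated, by Lemma 3(2). Since $s>H(\varepsilon)$, these points lie in different components. List them in the order of their components as $e_a:[k]\to X$. There is a unique $c_a\in F[k]$ with $a=e_ac_a$.

Suppose $a,b\in W_\gamma$ and $d^\infty(a,b)<t\le D^*(r)$. Since $nt\le\varepsilon\le s$, Lemma 3(3) applies. Its map $h$ sends each point of $\operatorname{supp}a$ to a point of $\operatorname{supp}b$ in the same $\varepsilon$-component of $Y_\gamma$. Hence $he_a=e_b$, and $e_bc_b=b=ha=e_bc_a$. We conclude that
$$c_a=c_b\qquad\text{and}\qquad d_\infty(e_a,e_b)<nt.\tag{7.1}$$

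Give $a\in W_\gamma$ the colour of $e_a$ in an $(nt,D(nt))$-colouring of $X^k$. If $a$ and $b$ are joined by a monochromatic $t$-path in $W_\gamma$, then (7.1) gives $c_a=c_b$ and
$$d^\infty(a,b)\le d_\infty(e_a,e_b)\le D(nt).$$
So each $W_\gamma$ is $(t,D(nt))$-colourable for all $t\le D^*(r)$. By Lemma 4(2), $W$ is $(r,D^*(r))$-colourable, as required.

### The inequality $\dim X^n\le\dim M$

Let $D$ witness $\dim M\le m$, and put $D'(t)=n(D(t)+t)$. Let $\Sigma_k(s)\subseteq X^k$ be the set of tuples whose coordinates are pairwise at distance at least $s$.

**Claim.** If $3D'(t)\le s<\infty$, then $\Sigma_n(s)$ is $(t,D'(t))$-colourable.

Since $\deg F=n$, there is a full $c\in F[n]$. Give $f\in\Sigma_n(s)$ the colour of $fc$ in a $(t,D(t))$-colouring of $M$. Let $f_0,\dots,f_l$ be a monochromatic $t$-path. Then $f_0c,\dots,f_lc$ is one too, so $d^\infty(f_jc,f_0c)<D(t)+t$ for all $j$.

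By Lemma 3(3), every coordinate of $f_j$ lies in an open ball of radius $D'(t)$ about some coordinate of $f_0$. Different such balls are at distance at least $s-2D'(t)\ge t$. So each coordinate stays in its initial ball along the path. Thus $d_\infty(f_0,f_l)\le D'(t)$, which proves the claim.

We now prove $\dim X^k\le m$ for $k=0,\dots,n$ by induction. The case $k=0$ is trivial. For $k\ge1$, let $B\subseteq X^k$ be the set of tuples with two equal coordinates. It is a finite, possibly empty, union of isometric copies of $X^{k-1}$. So $\dim B\le m$. Every tuple at distance at least $s$ from $B$ lies in $\Sigma_k(s)$.

Apply Lemma 4(2) to $D'$ and an index set of size $\binom nk$ to obtain $D^*$. Put
$$s=s(r)=3D'(D^*(r)),\qquad R(r)=D^*(r)+n(4s+r).$$
Both functions belong to $\mathcal D$. By Lemma 4(3), it suffices to show that $\Sigma_k(s)$ is $(r,R(r))$-colourable when $R(r)<\infty$.

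*Case 1: $X$ contains a $2s$-separated set $P$ of $n$ points.* For each $Q\subseteq P$ with $|Q|=n-k$, let $A_Q$ be the set of tuples in $\Sigma_k(s)$ all of whose coordinates are at distance at least $s$ from $Q$. Each coordinate is at distance $<s$ from at most one point of $P$. So the $\binom nk$ sets $A_Q$ cover $\Sigma_k(s)$.

Appending the points of $Q$ in a fixed order embeds $A_Q$ isometrically in $\Sigma_n(s)$. By the claim, $A_Q$ is $(t,D'(t))$-colourable for all $t\le D^*(r)$. By Lemma 4(2), $\Sigma_k(s)$ is $(r,D^*(r))$-colourable.

*Case 2: there is no such $P$.* Then $X$ is covered by fewer than $n$ balls of radius $2s$. Its $r$-components therefore have diameter at most $n(4s+r)$. The same holds for $X^k$, so one colour suffices.

This completes the induction. We have shown that $\dim M\le m$ if and only if $\dim X^n\le m$, for every cardinal $m$. ∎

**Remark.** The proof of Lemma 5 also gives the standard inequality $\dim X^n\le n\dim X$, so Theorem D contains the bound of [1]. Let $m=\dim X$. If $m$ is infinite, use the sets $Y_\gamma^n$ as colours. If $m$ is finite, run the same proof with only $J=I$ and with $L=nm+1$. Each point excludes at most $m$ values of $t$, because one of its distances $d(x,X_i)$ is zero. So the $nm+1$ sets $Y_{I,t}^n$ cover $X^n$.
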